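\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of McCoy's theorem on alternating knots\\ with unknotting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McCoy showed that a non-trivial alternating knot whose branched double cover is a half-integer surgery can be unknotted by one crossing change in each of its alternating diagrams. We give a short proof. Like the original, it begins with Greene's change-maker theorem. The analysis of the resulting lattice is reduced to two elementary lemmas. The first bounds distances in the Tait graph, and thereby finds both the unknotting crossing and a move that simplifies the changed diagram. The second shows that the change-maker condition survives this move.
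\end{abstract}

\section{Introduction}
The {\em unknotting number} $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into the unknot. The changes may be made in any diagram, and this freedom is what makes $u(K)$ hard to compute. Kohn conjectured that when one change is enough, it can be made in a diagram with the fewest possible crossings \cite{Kohn}. This was verified for two-bridge knots by Kanenobu and Murakami \cite{KM}, for alternating large algebraic knots by Gordon and Luecke \cite{GL}, and for alternating 3-braid knots by Greene \cite{Greene}, who built on work of Ozsv\'ath and Szab\'o \cite{OSunknot}. McCoy then treated all alternating knots \cite{McCoy} (see also \cite{Thesis}). The purpose of this paper is to simplify the proof of his theorem.

\begin{bigthm}[McCoy]\label{thm:main}
Let $K$ be a non-trivial alternating knot with branched double cover $\Sigma(K)$. Then these conditions are equivalent:
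\begin{enumerate}[(i)]
\item $u(K)=1$;
\item $\Sigma(K)$ is the result of half-integer surgery on some knot in $S^3$;
\item every alternating diagram of $K$ contains an unknotting crossing.
\end{enumerate}
\end{bigthm}

The unknot satisfies $(ii)$ but not $(i)$, and is tacitly excluded in \cite{McCoy} as well.

\subsection{Outline of the proof}
All the work lies in $(ii)\Rightarrow(iii)$. By Greene's theorem, $(ii)$ makes the lattice of a Tait graph $G$ into a change-maker lattice. Such a lattice carries a distinguished linear form $\mu$. Each edge of $G$ also defines a linear form, and an edge is {\em marked} if its form can serve as $\mu$. We show that a marked edge $m$ exists, and then prove the following by induction.

\begin{bigthm}[cf.\ \cite{McCoy}]\label{thm:marked}
A marked edge in a Tait graph of an alternating knot diagram corresponds to an unknotting crossing.
\end{bigthm}

The induction needs two facts, and these account for most of the length of the original proof.

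The first is that $m$ lies on a cycle of length at most three. In \cite[Section 5.2]{McCoy} this is obtained by flyping the diagram repeatedly into a normal form and estimating the coordinates of its regions, with separate arguments for tight and slack change-maker vectors. Here it is a single application of Lemma~\ref{lem:bound} to a distance function on $G-m$.

The second is that the simplified diagram again has a marked edge. In \cite[Section 5.3]{McCoy} this is checked by rebuilding a standard basis in each of three configurations. Here it follows from Lemma~\ref{lem:inherit}, which produces a change-maker from {\em every} pair of vertices of $G$.

As a result we need no standard bases, no study of irreducible vectors, no tight and slack cases, and no separate treatment of multiple marked crossings. Apart from standard moves on diagrams, the only outside results used are those in Section~\ref{sec:covers}, which are also the starting point of \cite{McCoy}.

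\subsection{Acknowledgements}
The plan of finding a marked crossing and simplifying the diagram near it is McCoy's, and grew out of \cite{Greene}. So are the flype to a trivalent vertex and the test vector in Lemma~\ref{lem:bound}, which he applies to sums of vertices \cite[Lemmas 2.1 and 5.3]{McCoy}. Playing a graph lattice against a change-maker lattice is a method of Greene \cite{GreeneLRP}. The simplifying move is a version of Tsukamoto's untongue and untwirl moves \cite{Tsukamoto}, although his classification of almost-alternating unknot diagrams is neither used nor reproved. The new ingredients are the use of distance functions, especially on $G-m$, and Lemma~\ref{lem:inherit}.

\section{Lattices}
Both lemmas of this section rest on the following fact about integers $\xi$ and $\eta$:
\begin{equation}\label{eq:integers}
\text{if $|\xi|\le 1$, then $(\xi-\eta)\eta\le 0$, with equality only if $\eta\in\{0,\xi\}$.}
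\end{equation}

\subsection{Graph lattices}
Let $G$ be a finite connected graph with vertex set $V$. Loops and parallel edges are allowed. Let $\Lambda(G)$ be the group of functions $V\to\Z$ modulo constants. After orienting an edge $e$, we regard it as a linear form on $\Lambda(G)$ by setting $e(x)=x(\text{head})-x(\text{tail})$. The {\em graph lattice} is $\Lambda(G)$ with the positive-definite pairing
\[
x\cdot y=\sum_e e(x)e(y).
\]
Call $x$ {\em Lipschitz} if $|e(x)|\le 1$ for every edge $e$. The indicator function $[R]$ of a set $R\subseteq V$ is Lipschitz, and so is the distance from a fixed vertex.

\subsection{Change-maker lattices}
A tuple of integers $(\sigma_1,\dots,\sigma_r)$ is a {\em change-maker} if its subset sums, including the empty sum, form a set of consecutive integers. This property is unaffected by deleting a zero entry. It is also unaffected by negating an entry, which just translates the set of subset sums. When $0\le\sigma_1\le\dots\le\sigma_r$, it is equivalent to the usual inequalities $\sigma_i\le 1+\sigma_1+\dots+\sigma_{i-1}$ \cite{Brown}.

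Let $L$ be a lattice, $\mu\colon L\to\Z$ a linear form, and $k\in\{1,2\}$. We call $(L,\mu)$ a {\em change-maker lattice of weight $k$} if $L$ has a basis $f_1,\dots,f_r$ such that the numbers $\sigma_i=\mu(f_i)$ form a change-maker and
\begin{equation}\label{eq:cm}
x\cdot y=k\,\mu(x)\mu(y)+\sum_{i=1}^r x_iy_i
\qquad\text{for } x=\sum x_if_i,\quad y=\sum y_if_i.
\end{equation}
By negating some of the $f_i$, we always arrange that every $\sigma_i\ge0$.

\begin{lem}\label{lem:bound}
If $(\Lambda(G),\mu)$ is a change-maker lattice of weight $k$, then $\mu(x)\le 1+1/k$ for every Lipschitz $x$.
\end{lem}
\begin{proof}
We may assume that $\mu(x)=\sum\sigma_ix_i>0$. Then some index $g$ has $\sigma_g>0$ and $x_g\ge0$. Choose such a $g$ with $\sigma_g$ as small as possible. Write $\sigma_g-1=\sum_{i\in A}\sigma_i$, using only positive terms. These terms are smaller than $\sigma_g$, so $x_i\le-1$ for all $i\in A$. The vector $z=f_g-\sum_{i\in A}f_i$ has $\mu(z)=1$. Applying \eqref{eq:integers} on each edge, and then \eqref{eq:cm}, gives
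\[
0\ \ge\ (x-z)\cdot z\ =\ k(\mu(x)-1)+(x_g-1)+\sum_{i\in A}(-x_i-1)\ \ge\ k(\mu(x)-1)-1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:inherit}
If $(\Lambda(G),\mu)$ is a change-maker lattice with basis $f_1,\dots,f_r$ as above, then for any vertices $t$ and $w$ the numbers $f_i(t)-f_i(w)$ form a change-maker.
\end{lem}
\begin{proof}
Let $Q$ be the set of vectors whose coordinates $x_i$ all lie in $\{0,1\}$. The subset sums in question are the values of $x(t)-x(w)$ on $Q$. Adding $\pm[R]$ to $x$ changes this value by at most one. So it is enough to connect all the points of $Q$ by steps of the form $\pm[R]$ that stay inside $Q$.

List the points of $Q$ so that $\mu$ is non-decreasing, and let $x$ and $x+z$ be neighbours in the list. Then $|z_i|\le1$ for all $i$, and $\mu(z)\in\{0,1\}$ by the change-maker condition. Represent $z$ by a function with minimum $0$, and consider a truncation $y=\min(z,j)$, where $j\ge0$ is an integer. For each edge $e$, the number $e(y)$ lies between $0$ and $e(z)$. Therefore
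\[
0\ \le\ (z-y)\cdot y\ =\ k\,(\mu(z)-\mu(y))\,\mu(y)+\sum_i(z_i-y_i)y_i .
\]
By \eqref{eq:integers} no term on the right is positive, so all of them vanish and $y_i\in\{0,z_i\}$ for every $i$. Hence $x+y\in Q$. As $j$ increases from $0$, the point $x+y$ travels from $x$ to $x+z$, and each step adds the indicator function of a set $\{z>j\}$.
\end{proof}

\section{The Goeritz form}\label{sec:goeritz}
Colour the regions of a knot diagram in $S^2$ like a chessboard. The {\em Tait graph} $\Gamma$ is the connected plane graph with a vertex for each white region and an edge for each crossing. Each edge has a sign $\varepsilon(e)=\pm1$ recording which strand passes over, and the signed plane graph determines the diagram. A crossing change reverses one sign, and the diagram is alternating exactly when all the signs agree. The {\em Goeritz form} on $\Lambda(\Gamma)$ is
\[
\langle x,y\rangle=\sum_e\varepsilon(e)\,e(x)e(y).
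\]

We use four standard isotopies, written in terms of $\Gamma$. (See \cite{Kauffman} for the Reidemeister moves in this language.)

\begin{description}
\item[Untwisting.] Removing a nugatory crossing deletes a loop or contracts a bridge.

\item[Flype.] Suppose that $\Gamma$ has no loops or cut vertices, and that $a=pp'$ is a bridge of $\Gamma-v$. Let $R$ be the set of vertices of $\Gamma-v$ on the same side of $a$ as $p$. The subgraph on $R\cup\{v\}$ and the edge $a$ lie in series between $v$ and $p'$, and a flype exchanges their order. Explicitly, contract $a$, move the edges between $v$ and $R$ from $v$ to a new vertex $t$, and reinsert $a$ as an edge $vt$. All signs are kept.

Given a function $x$, put $h=x(p')-x(p)$, add $h$ to $x$ on $R$, and set $x(t)=x(v)+h$. This identifies the old and new groups $\Lambda$, preserving the linear form of every edge.

\item[Star--triangle.] Suppose that the edges at $v$ are two positive edges $vt,vu$ and one negative edge $vw$. The vertices $t,u,w$ differ from $v$, but need not differ from each other. A Reidemeister III move replaces $v$ and its edges by a positive edge $tu$ and negative edges $tw$ and $uw$.

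\item[Cancellation.] Two edges of opposite sign joining distinct vertices $u$ and $w$ bound a disc in $S^2$. A half-turn of the tangle in this disc (a flype followed by a Reidemeister II move) removes both crossings. The two edges are deleted, and the part of $\Gamma$ in the disc is turned over and reattached with $u$ and $w$ exchanged.

Replacing $x$ by $x(u)+x(w)-x$ at the vertices inside the disc identifies the old and new groups $\Lambda$. This preserves the linear form of every remaining edge up to sign. It also preserves the Goeritz form, since the two deleted terms cancel.
\end{description}

\section{Branched double covers and surgery}\label{sec:covers}
We quote three results. The first is the Montesinos trick: if $u(K)=1$, then $\Sigma(K)$ is a half-integer surgery on a knot in $S^3$ \cite{Montesinos}.

For the other two, recall that a smooth negative-definite 4-manifold $X$ bounded by a rational homology sphere $Y$ is {\em sharp} if every $\mathrm{spin}^c$ structure $\mathfrak t$ on $Y$ extends to some $\mathfrak s$ on $X$ with $c_1(\mathfrak s)^2+b_2(X)=4d(Y,\mathfrak t)$. Here $d$ is the Heegaard Floer correction term. We write $Q_X$ for the intersection form.

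\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Section 3]{OSbranched}}]\label{thm:OS}
Let $D$ be a reduced alternating diagram of a knot $K$. With either orientation, $\Sigma(K)$ is an $L$-space and bounds a simply-connected sharp 4-manifold $X$ with $-Q_X\cong\Lambda(G)$, where $G$ is one of the two Tait graphs of $D$.
\end{thm}

\begin{thm}[Greene \cite{Greene}; see also Gibbons \cite{Gibbons}]\label{thm:Greene}
Let $\kappa\subset S^3$ be a knot and $\delta>0$ an odd integer. Suppose that $S^3_{\delta/2}(\kappa)$ is an $L$-space bounding a simply-connected sharp 4-manifold $X$ with $b_2(X)=r$. Then there is a change-maker $(\sigma_1,\dots,\sigma_r)$ such that $-Q_X$ is isomorphic to the orthogonal complement of
\[
\mathbf e_{-1}-\mathbf e_0\quad\text{and}\quad \mathbf e_0+\sigma_1\mathbf e_1+\dots+\sigma_r\mathbf e_r
\]
in the lattice $\Z^{r+2}$ with orthonormal basis $\mathbf e_{-1},\mathbf e_0,\dots,\mathbf e_r$.
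\end{thm}

This complement has the basis $f_i=\sigma_i(\mathbf e_{-1}+\mathbf e_0)-\mathbf e_i$. With $\mu(x)=x\cdot\mathbf e_0$, it is therefore a change-maker lattice of weight $2$.

\begin{rem}
Theorem~\ref{thm:Greene} is the half-integer case of the change-maker theorem as stated in \cite[Section 2.2]{Bounds}. Greene's formulation also asks that the spin structures on $S^3_{\delta/2}(\kappa)$ and on the same surgery on the unknot have equal correction terms. As McCoy observed, this is automatic. Write $\delta=2n-1$. The $L$-space bound $\delta/2\ge 2g(\kappa)-1$ \cite{OSrational} gives $\lfloor n/2\rfloor\ge g(\kappa)$. By \cite{NiWu}, the two correction terms differ by $2V_{\lfloor n/2\rfloor}(\kappa)$, and $V_i(\kappa)=0$ for $i\ge g(\kappa)$.
\end{rem}

\section{Knots and change-maker lattices}

\subsection{Marked crossings}
An edge $m$ of a connected graph $G$ is {\em marked} if $(\Lambda(G),m)$ is a change-maker lattice of weight $2$. The orientation of $m$ does not matter. Write $G_m$ for the signed graph in which $m$ is negative and all other edges are positive. Its Goeritz form is $\langle x,y\rangle=x\cdot y-2m(x)m(y)$. So by \eqref{eq:cm}, the edge $m$ is marked if and only if
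\begin{equation}\label{eq:marked}
\begin{gathered}
\text{the Goeritz form of $G_m$ has an orthonormal basis $f_1,\dots,f_r$}\\
\text{for which the numbers $\sigma_i=m(f_i)$ form a change-maker.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:exists}
If $(\Lambda(G),\mu)$ is a change-maker lattice of weight $2$ and $\mu\ne0$, then $G$ has a marked edge.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:bound}, $\mu(x)\le1$ for every Lipschitz $x$. Write $\mu(x)=\sum_{u\in V}c_ux(u)$, where the $c_u$ are integers with sum zero. Taking $x$ to be the indicator function of $\{u:c_u>0\}$ shows that the positive $c_u$ add up to $1$. Hence $\mu(x)=x(v)-x(w)$ for two distinct vertices $v$ and $w$. Taking $x$ to be the distance from $w$ shows that $v$ and $w$ are adjacent. Any edge between them is marked.
\end{proof}

The same argument, applied after deleting the marked edge, finds a short cycle through it.

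\begin{lem}\label{lem:local}
Let $m=vw$ be a marked edge of $G$ with $v\ne w$, oriented so that $m(x)=x(v)-x(w)$.
\begin{enumerate}[(a)]
\item There is a path of length at most two from $v$ to $w$ in $G-m$.
\item After reordering the basis, $f_1=[S]$ for a set $S$ with $v\in S$ and $w\notin S$. Exactly two edges other than $m$ leave $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a set $S$ contains $v$ but not $w$, and that $j$ edges other than $m$ leave it. Then $j-1=\langle[S],[S]\rangle>0$ by \eqref{eq:marked}, so $j\ge2$. In particular, $G-m$ is connected.

(a) Deleting $m$ subtracts $m(x)m(y)$ from $x\cdot y$. Hence $(\Lambda(G-m),m)$ is a change-maker lattice of weight $1$. Apply Lemma~\ref{lem:bound} to the distance from $w$ in $G-m$.

(b) The $\sigma_i$ are non-negative and not all zero, so $1$ is a subset sum and we may assume that $\sigma_1=1$. Then $\langle f_1,f_1\rangle=1$ says that $\sum_{e\ne m}e(f_1)^2=2$. The set $S=\{u:f_1(u)\ge f_1(v)\}$ contains $v$ but not $w$. At least two edges other than $m$ leave $S$, and $f_1$ drops along each of them. So there are exactly two, $f_1$ drops by one along them and along $m$, and $f_1$ is constant along every other edge. Thus $f_1=[S]$.
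\end{proof}

\subsection{Changing a marked crossing}
\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Let $G$ be the Tait graph and $m$ the marked edge. Reflecting the diagram if necessary, we take all edges of $G$ to be positive. We prove that $G_m$ represents the unknot by induction on the number of edges. Let $f_1,\dots,f_r$ be as in \eqref{eq:marked}.

\medskip\noindent{\em Step 1: remove nugatory crossings.}
The Goeritz form of $G_m$ is the orthogonal sum of the forms of its blocks, where a loop counts as a block. Each $f_i$ has norm one, so it lies in a single summand. Suppose that some block $B$ does not contain $m$. If $\Lambda(B)=0$, then $B$ is a loop. Otherwise $\Lambda(B)$ contains some $f_i$. This $f_i$ has $\sigma_i=0$ and varies along just one edge, which must be a bridge and hence all of $B$. In either case untwisting $B$ preserves \eqref{eq:marked}, since at most a zero is deleted from the change-maker, and induction applies.

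We may therefore assume that $G$ is a single block. If $m$ is a loop, then the diagram has one crossing and represents the unknot. Otherwise $G$ has no loops or cut vertices, and Lemma~\ref{lem:local} applies to $m=vw$.

\medskip\noindent{\em Step 2: make $v$ trivalent.}
Exactly one edge $b$ of the path in Lemma~\ref{lem:local}(a) joins $S$ to its complement. We may exchange $v$ and $w$, replacing $S$ by its complement and each $f_i$ by $-f_i$. So we may assume that $b=vu$ with $u\notin S$, and that
\begin{equation}\label{eq:triangle}
\text{either $u=w$, or there is a positive edge $c=uw$.}
\end{equation}
Let $a=pp'$, with $p\in S$, be the third edge leaving $S$. Suppose that $R=S\setminus\{v\}$ is non-empty. Since $G-v$ is connected, $a$ is a bridge of $G-v$ with sides $R$ and $V\setminus S$. The corresponding flype preserves \eqref{eq:marked} and \eqref{eq:triangle}. It carries $f_1=[S]$, for which $h=-1$, to $[\{v\}]$. Thus we may assume that $f_1=[\{v\}]$ and that the edges at $v$ are $a=vt$, $b=vu$ and $m=vw$.

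\medskip\noindent{\em Step 3: eliminate $v$.}
Apply the star--triangle move at $v$ to $G_m$. The resulting signed graph $\Gamma$ has just two negative edges, $m'=tw$ and $c'=uw$. Restriction to $V\setminus\{v\}$ is a surjection $\Lambda(G)\to\Lambda(\Gamma)$, written $x\mapsto\bar x$, with kernel $\Z f_1$. Put
\[
\alpha=x(v)-x(t),\qquad \beta=x(v)-x(u),\qquad \gamma=x(v)-x(w),
\]
so that $x_1=\langle x,f_1\rangle=\alpha+\beta-\gamma$. The identity
\[
(\alpha-\beta)^2-(\gamma-\alpha)^2-(\gamma-\beta)^2=(\alpha^2+\beta^2-\gamma^2)-(\alpha+\beta-\gamma)^2
\]
compares the three new edges with the three old ones, and gives
\[
\langle\bar x,\bar x\rangle=\langle x,x\rangle-x_1^2=x_2^2+\dots+x_r^2 .
\]
Hence $\bar f_2,\dots,\bar f_r$ is an orthonormal basis for the Goeritz form of $\Gamma$. By Lemma~\ref{lem:inherit}, the numbers $m'(\bar f_i)=f_i(t)-f_i(w)$, for $1\le i\le r$, form a change-maker. The first of them is zero, so those with $i\ge2$ also form a change-maker.

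It remains to remove $c'$, using \eqref{eq:triangle}. If $u=w$, then $c'$ is a loop and we untwist it. Otherwise we cancel $c'$ against $c$. Both moves preserve the Goeritz form, and preserve the linear form $m'$ up to sign. We arrive at a signed graph $G'_{m'}$ whose only negative edge is $m'$, and which satisfies \eqref{eq:marked}. It represents the same knot as $G_m$ and has fewer edges. By induction, this knot is trivial.
\end{proof}

\subsection{The main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Montesinos trick gives $(i)\Rightarrow(ii)$, and $(iii)\Rightarrow(i)$ holds because $K$ is non-trivial.

Assume $(ii)$, and let $D$ be an alternating diagram of $K$. Untwisting a nugatory crossing keeps a diagram alternating and commutes with changing any other crossing, so we may assume that $D$ is reduced. Its Tait graphs then have at least one edge, but no loops or bridges.

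With one of its orientations, $\Sigma(K)$ is a positive half-integer surgery. Theorems~\ref{thm:OS} and~\ref{thm:Greene} therefore provide a Tait graph $G$ of $D$ and a form $\mu$ such that $(\Lambda(G),\mu)$ is a change-maker lattice of weight $2$. If $\mu$ were zero, then $f_1\cdot f_1=1$ and $G$ would have a bridge. So $G$ has a marked edge by Lemma~\ref{lem:exists}, and by Theorem~\ref{thm:marked} this edge gives an unknotting crossing of $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
J.~L. Brown, Jr.
Note on complete sequences of integers.
{\em Amer. Math. Monthly}, 68:557--560, 1961.

\bibitem{Gibbons}
J.~Gibbons.
Deficiency symmetries of surgeries in $S^3$.
{\em Int. Math. Res. Not.}, 2015. arXiv:1304.0367.

\bibitem{GL}
C.~McA. Gordon and J.~Luecke.
Knots with unknotting number 1 and essential Conway spheres.
{\em Algebr. Geom. Topol.}, 6:2051--2116, 2006.

\bibitem{GreeneLRP}
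J.~E. Greene.
The lens space realization problem.
{\em Ann. of Math. (2)}, 177:449--511, 2013.

\bibitem{Greene}
J.~E. Greene.
Donaldson's theorem, Heegaard Floer homology, and knots with unknotting number one.
{\em Adv. Math.}, 255:672--705, 2014.

\bibitem{KM}
T.~Kanenobu and H.~Murakami.
Two-bridge knots with unknotting number one.
{\em Proc. Amer. Math. Soc.}, 98:499--502, 1986.

\bibitem{Kauffman}
L.~H. Kauffman.
A Tutte polynomial for signed graphs.
{\em Discrete Appl. Math.}, 25:105--127, 1989.

\bibitem{Kohn}
P.~Kohn.
Two-bridge links with unlinking number one.
{\em Proc. Amer. Math. Soc.}, 113:1135--1147, 1991.

\bibitem{McCoy}
D.~McCoy.
Alternating knots with unknotting number one.
{\em Adv. Math.}, 305:757--802, 2017. arXiv:1312.1278. Section and lemma numbers refer to the version dated April 2014.

\bibitem{Thesis}
D.~McCoy.
{\em Alternating surgeries}.
PhD thesis, University of Glasgow, 2016. arXiv:1606.05564.

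\bibitem{Bounds}
D.~McCoy.
Bounds on alternating surgery slopes.
{\em Algebr. Geom. Topol.}, 17:2603--2634, 2017. arXiv:1412.0906.

\bibitem{Montesinos}
J.~M. Montesinos.
Variedades de Seifert que son recubridores c\'{\i}clicos ramificados de dos hojas.
{\em Bol. Soc. Mat. Mexicana}, 18:1--32, 1973.

\bibitem{NiWu}
Y.~Ni and Z.~Wu.
Cosmetic surgeries on knots in $S^3$.
{\em J. Reine Angew. Math.}, 706:1--17, 2015.

\bibitem{OSunknot}
P.~Ozsv\'ath and Z.~Szab\'o.
Knots with unknotting number one and Heegaard Floer homology.
{\em Topology}, 44:705--745, 2005.

\bibitem{OSbranched}
P.~Ozsv\'ath and Z.~Szab\'o.
On the Heegaard Floer homology of branched double-covers.
{\em Adv. Math.}, 194:1--33, 2005.

\bibitem{OSrational}
P.~Ozsv\'ath and Z.~Szab\'o.
Knot Floer homology and rational surgeries.
{\em Algebr. Geom. Topol.}, 11:1--68, 2011.

\bibitem{Tsukamoto}
T.~Tsukamoto.
The almost alternating diagrams of the trivial knot.
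{\em J. Topol.}, 2:77--104, 2009.

\end{thebibliography}
\end{document}
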